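\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{times,fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{de}[Theorem]{Definition}
\newtheorem{ex}[Theorem]{Example}
\newenvironment{Definition}{\begin{de}\upshape}{\end{de}}
\newenvironment{Example}{\begin{ex}\upshape}{\end{ex}}
\newcommand{\proof}{\medskip\noindent\textit{Proof: }}
\newcommand{\proofend}{\unskip\nobreak\hfill$\Box$\par\medskip}

\renewcommand{\phi}{\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\FO}{\textup{FO}}
\newcommand{\FPT}{\textup{FPT}}
\newcommand{\PTIME}{\textup{PTIME}}
\newcommand{\MC}{\textit{MC}}
\newcommand{\STR}{\textit{STR}}
\newcommand{\val}{\textup{val}}

\begin{document}
\title{\large\bfseries Excluded Minors, Partitions, and Model Checking}
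\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Flum and Grohe showed that first-order model-checking is fixed-parameter
  tractable on structures whose Gaifman graphs exclude a minor. We give a
  short proof of their theorem from first principles, for arbitrary relational
  vocabularies and with a computable dependence on the sentence.

  The algorithm greedily merges the elements of the structure into larger and
  larger parts, and it follows the merges by splitting quantifiers and moving
  them inward. Its analysis needs no structure theory of graphs, no locality
  theorem, and no types or games.
\end{abstract}

\section{Introduction}
Many algorithmic problems ask whether a finite structure satisfies a
first-order sentence. For instance, a graph has a dominating set with at most
$k$ vertices exactly when it satisfies
\[
\exists x_1\ldots\exists x_k\forall y\bigvee_{i=1}^k(x_i=y\vee Ex_iy).
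\]
On a graph with $n$ vertices, trying all values of the variables takes about
$n^{k+1}$ steps. For arbitrary graphs one does not expect that $k$ can be
removed from the exponent, but for planar graphs it can. The main tractability
result of Flum and Grohe \cite[Section~6]{FG} extends this to all sentences and
far beyond planarity. It says that for every \PTIME-decidable class $D$ of
graphs with an excluded minor, the following problem is fixed-parameter
tractable:

\begin{center}
\fbox{\fbox{$\MC(\FO)|_{\STR[D]}$}\hspace{5mm}%
\begin{tabular}[t]{rp{7.5cm}}
\textit{Input:}&A finite relational structure $\cA$.\\
\textit{Parameter:}&A first-order sentence $\phi$.\\
\textit{Question:}&Is $\cA$ a model of $\phi$ with Gaifman graph in $D$?
\end{tabular}}
\end{center}

The original proof combines a decomposition \cite{Gro} derived from the
structure theorem of Robertson and Seymour with the algorithm of Frick and
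Grohe \cite{FrG}, which in turn relies on the theorems of Gaifman and
Courcelle. Later work avoids the structure theorem and covers larger classes.
Dvo\v r\'ak, Kr\'al', and Thomas \cite{DKT} and Kazana and Segoufin \cite{KS}
eliminate quantifiers on classes of bounded expansion, using low tree-depth
colorings or iterated augmentations. Grohe, Kreutzer, and Siebertz \cite{GKS}
treat nowhere dense classes by means of a game, neighborhood covers, and a
rank-preserving locality theorem; their proof was recently simplified by Grohe
and Schweikardt \cite{GS}. Very recently, Dreier, M\"ahlmann, and Toru\'nczyk
\cite{DMT} reached all monadically dependent classes of graphs.

The earlier proof closest to ours goes through twin-width and has three steps.
First, Bonnet, Kim, Reinald, and Thomass\'e \cite{BKRT} iterate a lemma of
Norine, Seymour, Thomas, and Wollan \cite{NSTW} to obtain a sequence of coarser
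and coarser partitions of the graph. A single vertex may interact non-trivially
with many parts, so this sequence need not witness bounded twin-width. Second,
they therefore pass to another sequence, using the matrix characterization of
twin-width \cite{BKTW} and with it the Marcus--Tardos Theorem \cite{MT}. Third,
one runs the model-checking algorithm of Bonnet, Kim, Thomass\'e, and Watrigant
\cite{BKTW}, or its streamlined version by Gajarsk\'y, Pilipczuk,
Przybyszewski, and Toru\'nczyk \cite{GPPT}, which rests on a calculus of local
types and their composition.

\medskip
In this article we keep the first step, drop the second, and replace the third
by two short inductions on formulas. The second step can be dropped because
every part with many neighbors is a \emph{singleton}. A variable ranging over a
singleton is a constant, and a constant never prevents a quantifier from moving
inward.

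Section~\ref{sec:graphs} contains the first step. Its arguments are known
\cite{Mad,NSTW,BKRT}; we give them in full, so that our proof depends on no
cited result. In Section~\ref{sec:formulas} we let each variable range over one
part of a partition and move all quantifiers inward. The key lemma says that
only linearly many building blocks can result. In Section~\ref{sec:mc} we
tabulate their truth values, one partition after the other.

Moving quantifiers inward is a classical device that goes back at least to
Behmann \cite{Beh}, and splitting a quantifier over two parts is familiar from
the Feferman--Vaught method \cite{FV}. Dynamic programming along a sequence of
partitions, with quantifiers confined to parts, is taken from \cite{BKTW,GPPT}.
Our contribution is the treatment of singletons as constants together with the
count in Lemma~\ref{lem:count}. Unlike the twin-width algorithms, the argument
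applies directly to relations of any arity. We aim only at simplicity and do
not match the linear running time of \cite{DKT}.

\section{Preliminaries}

\subsection{Logic}
Our notation follows \cite{FG}. A structure $\cA$ has a finite non-empty
universe $A$ and finitely many relations; the vocabulary is not fixed in
advance. In the \emph{Gaifman graph} $\cG(\cA)$, two distinct elements of $A$
are adjacent if they occur together in a tuple of some relation. $\STR[D]$
consists of the structures with Gaifman graph in $D$.

We write formulas with $\neg,\wedge,\vee,\exists$ and the truth values
$\top,\bot$. The \emph{length} of a formula is its number of symbols other than
parentheses, and its \emph{quantifier rank} is the nesting depth of its
quantifiers. For a finite set $S$ of formulas, $\bigwedge S$ is the conjunction
of its members in lexicographic order, with $\bigwedge\emptyset:=\top$.

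\subsection{Graphs}
Graphs are finite and simple. $N(u)$ is the set of neighbors of a vertex $u$,
and $|N(u)|$ is its \emph{degree}. A \emph{clique} is a set of pairwise
adjacent vertices. The \emph{minors} of a graph arise from it by deleting
vertices and edges and by contracting edges. A graph is
\emph{$\cK_h$-minor-free} if the complete graph $\cK_h$ on $h$ vertices is not
among its minors.

Let $\cP$ be a partition of the vertex set of a graph $\cG$ into non-empty
\emph{parts}. The \emph{quotient} $\cG/\cP$ is the graph with vertex set $\cP$
in which two distinct parts are adjacent if an edge of $\cG$ joins them.

\subsection{Parameterized problems}
$||\cA||$ and $||\phi||$ denote the sizes of the encodings of $\cA$ and $\phi$,
where relations are given as lists of tuples and $|A|\le||\cA||$. A problem
with input $\cA$ and parameter $\phi$ is \emph{fixed-parameter tractable}, or
in \FPT, if one algorithm solves it in time $f(||\phi||)\cdot||\cA||^{O(1)}$
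for a computable function $f$. We may take all such functions to be
non-decreasing.

\section{Contracting graphs with an excluded minor}\label{sec:graphs}
For $h\ge1$ we let
\[
\kappa:=2^{2^{h+1}}\qquad\text{and}\qquad d_h:=18\kappa^2.
\]
We begin with a standard consequence of Mader's bound on the number of edges.

\begin{Lemma}[\cite{Mad,NSTW}]\label{lem:cliques}
  A $\cK_h$-minor-free graph with $n$ vertices has at most $\kappa n$ non-empty
  cliques, and in particular at most $\kappa n$ edges.
\end{Lemma}

\proof
We show by induction on $h$ that a non-empty graph with at least $2^h$ times as
many edges as vertices has a $\cK_h$-minor. This is trivial for $h=1$. For
$h>1$, pass to a non-empty minor with the fewest vertices that still satisfies
the hypothesis, and let $v$ be a non-isolated vertex of it. Every $u\in N(v)$
has at least $2^h$ neighbors in $N(v)$; otherwise contracting $uv$ would remove
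one vertex and at most $2^h$ edges, contrary to minimality. So $N(v)$ spans at
least $2^{h-1}|N(v)|$ edges and thus contains a $\cK_{h-1}$-minor, which $v$
extends to a $\cK_h$-minor.

Hence every non-empty $\cK_h$-minor-free graph has a vertex of degree less than
$2^{h+1}$. This vertex lies in at most $\kappa$ cliques. Delete it and use
induction on $n$.
\proofend

Call two distinct vertices $u,v$ \emph{mergeable} if they are adjacent or
$N(u)=N(v)$.

\begin{Lemma}[\cite{NSTW}]\label{lem:pair}
  A $\cK_h$-minor-free graph $\cG$ with $n\ge2$ vertices has two mergeable
  vertices of degree at most $d_h$.
\end{Lemma}

\proof
Let $L$ be the set of vertices of degree at most $d_h$, and let $H$ be the set
of the other vertices. By Lemma~\ref{lem:cliques}, $d_h|H|\le2\kappa n$.
Suppose that no two vertices of $L$ are mergeable. Then the sets $N(u)$, for
$u\in L$, are pairwise distinct subsets of $H$.

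Start with the subgraph induced on $H$ and consider each $u\in L$ in turn. If
$N(u)$ is not a clique of the current graph, let $u$ add one missing edge
inside $N(u)$. The final graph $\cH$ is a minor of $\cG$, because an edge $ab$
added by $u$ can be obtained by contracting $ua$. So Lemma~\ref{lem:cliques}
applies to $\cH$. It shows that at most $\kappa|H|$ vertices $u$ have added an
edge. For each of the others, $N(u)$ is a possibly empty clique of $\cH$, so
there are at most $\kappa|H|+1$ of them. Thus
\[
n=|H|+|L|\le3\kappa|H|+1\le\frac{6\kappa^2n}{d_h}+1=\frac n3+1,
\]
which contradicts $n\ge2$.
\proofend

A \emph{partition sequence} of a graph $\cG$ with $n$ vertices is a sequence
$\cP_n,\ldots,\cP_1$ of partitions of its vertex set in which $\cP_n$ consists
of the singletons and $\cP_i$ arises from $\cP_{i+1}$ by uniting two parts. We
call a partition $\cP$ \emph{$d$-thin} if every part \emph{with at least two
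elements} has degree at most $d$ in $\cG/\cP$.

\begin{Lemma}[cf.\ \cite{BKRT}]\label{lem:seq}
  There is a polynomial time algorithm that computes a partition sequence of a
  given non-empty graph $\cG$ such that, whenever $\cG$ is $\cK_h$-minor-free,
  all its partitions are $2d_h$-thin.
\end{Lemma}

\proof
To obtain $\cP_i$, unite two mergeable vertices of $\cG/\cP_{i+1}$, chosen so
that the larger of their degrees is minimal. (A mergeable pair always exists:
take an edge or, if there is none, any two vertices.) Up to isomorphism, this
contracts an edge or deletes a vertex of the quotient. So all quotients are
minors of $\cG$. If $\cG$ is $\cK_h$-minor-free, then by Lemma~\ref{lem:pair}
the new part has degree at most $2d_h$. The degrees of the other parts do not
increase.
\proofend

\section{Formulas over a partition}\label{sec:formulas}
Throughout this section we fix a structure $\cA$ with $n$ elements, a sentence
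$\phi$ in its vocabulary of length at most $\ell$, where $\ell\ge2$, and a
partition $\cP$ of $A$. Adjacency of parts refers to $\cG(\cA)/\cP$.

For each variable $x$ of $\phi$ and each non-empty $P\subseteq A$ we introduce
a symbol $x^P$, called a \emph{term} of \emph{sort} $P$.
\begin{itemize}
\item If $|P|\ge2$, then $x^P$ is a \emph{variable} that ranges over $P$.
\item If $|P|=1$, then $x^P$ is a \emph{constant} that denotes the element of
  $P$. In this case $\exists x^P\psi$ is merely a way of writing $\psi$.
\end{itemize}
A \emph{$\cP$-formula} is a first-order formula built from equality, the
relation symbols of $\phi$, and terms whose sorts belong to $\cP$. It is a
\emph{$\cP$-sentence} if it has no free variables; it may contain constants.
Two formulas are \emph{equivalent} if they have the same truth value in $\cA$
whenever each variable is assigned an element of its sort.

\begin{Definition}\label{def:basic}
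  The sets $B_k=B_k(\cP)$ of \emph{basic} $\cP$-formulas are defined by
  induction on $k$. For a variable $v$ we write
  \[
  L_k(v):=\{\beta,\neg\beta\mid\beta\in B_k\text{ and $v$ is free in }\beta\}.
  \]
  \begin{enumerate}
  \item $B_0$ consists of the atomic $\cP$-formulas that contain a variable and
    in which the sorts of any two terms are equal or adjacent.
  \item $B_{k+1}$ consists of the formulas in $B_0$ and all formulas
    $\exists v\bigwedge S$, where $v$ is a variable with sort in $\cP$ and
    $S\subseteq L_k(v)$.
  \end{enumerate}
\end{Definition}

So a quantifier in a basic formula governs only conjuncts in which its variable
is free.

\begin{Lemma}\label{lem:nf}
  Every $\cP$-formula $\psi$ of quantifier rank at most $k$ is equivalent to a
  Boolean combination of formulas in $B_k$ whose free variables are free in
  $\psi$. This combination can be computed in time
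  $g(m)\cdot||\cA||^{O(1)}$, where $m$ is the length of $\psi$ and $g$ is
  computable.
\end{Lemma}

\proof
We use induction on $\psi$. An atom without variables is replaced by its truth
value in $\cA$. An atom with two terms of distinct non-adjacent sorts is
replaced by $\bot$; indeed, elements of these two sorts are neither equal nor
contained in a common tuple of a relation. All other atoms belong to
$B_0\subseteq B_k$. Truth values and Boolean connectives are left as they are.

Now let $\psi=\exists v\chi$. Apply the induction hypothesis to $\chi$ and bring
the result into disjunctive normal form $\bigvee_j\bigwedge S_j$, where each
$S_j$ consists of formulas in $B_{k-1}$ and negations of such formulas. Then
$\psi$ is equivalent to
\[
\bigvee_j\Big(\bigwedge\big(S_j\setminus L_{k-1}(v)\big)\;\wedge\;
\exists v\bigwedge\big(S_j\cap L_{k-1}(v)\big)\Big),
\]
which has the required form.

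The procedure consults $\cA$ and $\cP$ once for each atom of $\psi$. The rest
is syntactic rewriting, whose number of steps is computably bounded in $m$.
\proofend

\begin{Example}
  Suppose that a singleton part $\{a\}$ is adjacent to many parts
  $P_1,\ldots,P_r$ with at least two elements each. For $1\le i,j\le r$, the
  procedure turns
  \[
  \exists x^{P_i}\exists y^{P_j}\exists z^{\{a\}}
  \big(Ex^{P_i}z^{\{a\}}\wedge Ez^{\{a\}}y^{P_j}\big)
  \quad\text{into}\quad
  \big(\exists x^{P_i}Ex^{P_i}z^{\{a\}}\big)\wedge
  \big(\exists y^{P_j}Ez^{\{a\}}y^{P_j}\big).
  \]
  So $2r$ basic sentences determine all these $r^2$ sentences. If $z^{\{a\}}$
  were a variable, its quantifier would tie the two atoms together.
\end{Example}

The next lemma is the heart of the proof.

\begin{Lemma}\label{lem:count}
  Suppose that $\cP$ is $d$-thin. Let $M_0:=(\ell+1)\big(\ell(d+1)\big)^\ell$
  and $M_{k+1}:=32^{M_k}$. Then for all $k\ge0$:
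  \begin{enumerate}
  \item Every variable is free in at most $M_k$ formulas of $B_k$.
  \item Every formula in $B_k$ has length at most $M_k$.
  \item $|B_k|\le\ell nM_k$.
  \end{enumerate}
  Furthermore, $B_k$ can be listed in time $g'(k,\ell,d)\cdot||\cA||^{O(1)}$
  for a computable function $g'$.
\end{Lemma}

\proof
Let $k=0$ and let $w$ be a variable. Its sort has at least two elements, and
hence at most $d$ neighbors. So an atom of $B_0$ containing $w$ draws its terms
from a set of at most $\ell(d+1)$ terms. It has at most $\ell$ argument places,
and there are at most $\ell+1$ choices for its relation symbol, including
equality. This gives (1) and (2). As there are at most $\ell n$ variables and
every atom of $B_0$ contains one, (3) follows.

For the step from $k$ to $k+1$, write $M:=M_k$. By (1) we have
$|L_k(v)|\le2M$, so for each variable $v$ there are at most $4^M$ formulas
$\exists v\bigwedge S$ in $B_{k+1}$. By (2), each has length at most
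$3+2M(M+2)\le32^M$. Moreover, $|B_{k+1}|\le\ell n(M_0+4^M)\le\ell n\cdot32^M$.
This proves (2) and (3) for $k+1$.

To prove (1), fix a variable $w$. If $w$ is free in $\exists v\bigwedge S$,
then it is free in a member of $S\subseteq L_k(v)$. Hence \emph{both $w$ and
$v$ are free in some $\beta\in B_k$}. There are at most $M$ choices for $\beta$
by (1), then at most $M$ choices for $v$ by (2), and then at most $4^M$ choices
for $S$. So $w$ is free in at most $M_0+M^2\cdot4^M\le32^M$ formulas of
$B_{k+1}$.

To list $B_0$, test for each variable the at most $M_0$ atoms described above.
To list $B_{k+1}$, extract each $L_k(v)$ from the list for $B_k$ and run
through its subsets. By (1)--(3) this takes the time claimed. The number $d$
need not be known.
\proofend

\section{FO-model-checking along a partition sequence}\label{sec:mc}
We prove the theorem in a uniform version, in which the algorithm and the
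exponent do not depend on the excluded minor. Uniformity of this kind goes back
to Dawar, Grohe, and Kreutzer \cite{DGK}.

\begin{Theorem}\label{theo:main}
  There are a computable function $f$, a constant $c$, and an algorithm that
  decides, given a structure $\cA$ and a first-order sentence $\phi$, whether
  $\cA\models\phi$. If $\cG(\cA)$ is $\cK_h$-minor-free, then it runs in time
  $f(h,||\phi||)\cdot||\cA||^c$.
\end{Theorem}

\proof
If $\phi$ contains a relation symbol that $\cA$ does not interpret, we reject.
Otherwise, let $n$ and $\ell$ be as in Section~\ref{sec:formulas}, let $q$ be
the quantifier rank of $\phi$, and let $\cP_n,\ldots,\cP_1$ be the partition
sequence of $\cG(\cA)$ given by Lemma~\ref{lem:seq}.

For $i=n,\ldots,1$ we compute a table $T_i$ of the truth values of all
\emph{sentences} in $B_q(\cP_i)$. Once $T_i$ is known, we can evaluate every
$\cP_i$-sentence $\psi$ of quantifier rank at most $q$: Lemma~\ref{lem:nf}
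turns $\psi$ into a Boolean combination of sentences in $B_q(\cP_i)$, and we
look these up in $T_i$. We denote the result by $\val_i(\psi)$.

All terms with sort in $\cP_n$ are constants. So $B_q(\cP_n)=\emptyset$, and
$T_n$ is the empty table.

Now let $i<n$, and let $Q=P\cup P'$ be the part of $\cP_i$ that unites the
parts $P,P'$ of $\cP_{i+1}$. For a $\cP_i$-sentence $\sigma$, we obtain
$\sigma^*$ by replacing, innermost first, each subformula
\[
\exists x^Q\chi\qquad\text{by}\qquad
\big(\exists x^P\chi[x^P/x^Q]\big)\vee\big(\exists x^{P'}\chi[x^{P'}/x^Q]\big).
\]
Here $\chi[t/x^Q]$ is $\chi$ with $t$ substituted for $x^Q$. No variables
clash, because $x^P$ and $x^{P'}$ occur in $\chi$ only inside subformulas
produced by earlier replacements of $\exists x^Q$; there they are bound or are
constants, and $x^Q$ no longer occurs. Each replacement preserves equivalence
and does not increase the quantifier rank. As $|Q|\ge2$, every term of sort $Q$
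in $\sigma$ is a bound variable, so none of them survives. Thus $\sigma^*$ is a
$\cP_{i+1}$-sentence, and for $\sigma\in B_q(\cP_i)$ the correct table entry is
$T_i(\sigma)=\val_{i+1}(\sigma^*)$.

Finally, $\cP_1=\{A\}$. Replacing each variable $x$ of $\phi$ by $x^A$ gives a
$\cP_1$-sentence $\phi^A$ of quantifier rank at most $q$, and $\cA\models\phi$
if, and only if, $\val_1(\phi^A)$ is true. So Algorithm~1 is correct, on all
structures.

\begin{figure}[ht]
\begin{center}
\fbox{\begin{minipage}{10.5cm}
\textsc{Evaluate}($\cA$, $\phi$)
\begin{tabbing}
\hspace*{4mm}\=\hspace{8mm}\=\hspace{6mm}\=\hspace{6mm}\=\kill
\>{\small\itshape 1}\>compute the partition sequence $\cP_n,\ldots,\cP_1$ of
  $\cG(\cA)$\\
\>{\small\itshape 2}\>$T_n:=$ the empty table\\
\>{\small\itshape 3}\>\textbf{for} $i=n-1$ \textbf{downto} $1$ \textbf{do}\\
\>{\small\itshape 4}\>\>\textbf{for all} sentences $\sigma\in B_q(\cP_i)$
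  \textbf{do}\\
\>{\small\itshape 5}\>\>\>$T_i(\sigma):=\val_{i+1}(\sigma^*)$\\
\>{\small\itshape 6}\>\textbf{if} $\val_1(\phi^A)$ \textbf{then}
  \underline{accept} \textbf{else} \underline{reject}.
\end{tabbing}
\end{minipage}}

\medskip
Algorithm 1
\end{center}
\end{figure}

It remains to bound the running time when $\cG(\cA)$ is $\cK_h$-minor-free. By
Lemma~\ref{lem:seq}, Line~1 takes polynomial time and all $\cP_i$ are
$2d_h$-thin. So Lemma~\ref{lem:count} applies with $d=2d_h$, and $M_q$ is
computably bounded in $h$ and $||\phi||$. The lemma provides the lists in
Line~4. It also shows that each table has at most $\ell nM_q$ entries, and that
Line~5 is executed at most $\ell n^2M_q$ times, each time for a sentence
$\sigma$ of length at most $M_q$. Forming $\sigma^*$, applying
Lemma~\ref{lem:nf}, and searching the table therefore take time polynomial in
$||\cA||$, multiplied by a computable function of $h$ and $||\phi||$. The same
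holds for Line~6. None of the polynomials depends on $h$ or $\phi$.
\proofend

\begin{Corollary}[Flum and Grohe \cite{FG}]
  $\MC(\FO)|_{\STR[D]}$ is in \FPT\ for every \PTIME-decidable class $D$ of
  graphs with an excluded minor.
\end{Corollary}

\proof
If $D$ excludes a minor with $h$ vertices, then all graphs in $D$ are
$\cK_h$-minor-free. Given $\cA$ and $\phi$, test in polynomial time whether
$\cG(\cA)\in D$. If not, reject. Otherwise run the algorithm of
Theorem~\ref{theo:main}.
\proofend

\end{document}
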